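\documentclass{amsart}

\usepackage{amsmath,amssymb,mathpazo}
\usepackage[all]{xy}
\SelectTips{cm}{10}

\newcommand{\g}{\mathfrak g}
\renewcommand{\t}{\mathfrak t}
\renewcommand{\S}{\mathbf S}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\id}{\operatorname{id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}{\wedge}
\newcommand{\spp}[1]{\S^0[#1]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{Reflections and flag varieties of $p$-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer and Castellana proved that the stable class represented by the flag
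variety $G/T$ of a $p$-compact group vanishes $G$-equivariantly whenever
$\dim G>\dim T$. We give a short proof which needs neither a reduction to rank
one nor the corresponding theorem for Lie groups. The class is invariant under
a reflection in the Weyl group. At odd primes this alone forces it to be zero.
At the prime $2$, it factors through the transfer for the sign sphere, which is
null.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a maximal torus of a compact, connected, nonabelian Lie group $G$.
Since $T$ acts trivially on its Lie algebra $\t$, the tangent bundle
$G\times_T(\g/\t)$ of the flag variety $G/T$ is stably trivial. By work of
Pittie and Smith \cite{Pittie,PS}, $G/T$ is a framed boundary, and it bounds a
$G$-manifold. Bauer and Castellana \cite{BC} extended this to $p$-compact
groups. The purpose of this note is to give a simpler proof of their theorem.

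\begin{thm}[{\cite[Thm.~1.1]{BC}}]\label{main}
Let $T$ be a maximal torus of a $\Z/p$-local, $p$-finite group $G$, and give
$S_T$ the trivial $G$-action. If $\dim G>\dim T$, then the Pontryagin-Thom map
$[G/T]\colon S_G\to S_T$ is null as a map of $G$-spectra.
\end{thm}

We first fix the meaning of the terms. A \emph{$\Z/p$-local, $p$-finite group}
is a topological group $G$ with finitely many components whose identity
component $G_0$ is a $p$-compact group \cite{DW}; we do not ask that $\pi_0G$ be
a $p$-group. A space is \emph{$p$-finite} if its total mod-$p$ homology is
finite, and $d=\dim G$ is the top degree of $H_*(G;\F_p)$. A maximal torus $T$
of $G$ is a maximal torus of $G_0$. In particular, $G/T$ is $p$-finite and
$BT\simeq K(L,2)$, where $L=H_2(BT;\Z)\cong\Z_p^r$ and $r=\dim T$.

All spectra are implicitly $p$-completed, including spheres, smash products and
homotopy colimits. As in \cite{Bauer,BC}, equivalences of $G$-spectra are
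detected on underlying spectra, so a $G$-spectrum is the same as a local system
of spectra on $BG$. We write $\spp X=\Sigma^\infty X_+$, we let
$\epsilon\colon\spp X\to\S^0$ be the augmentation, and $D$ denotes
Spanier-Whitehead duality.

\begin{defn}[\cite{Klein}]
The \emph{dualizing spectrum} of $G$ is $S_G=\spp G^{hG}$, where the homotopy
fixed points refer to right multiplication. It is a $G$-spectrum by left
multiplication.
\end{defn}

If $G$ is connected, then $S_G\simeq\S^d$ \cite{Bauer}; in particular,
$S_T\simeq\S^r$. The map in Theorem~\ref{main} is the composite
\begin{multline}\label{ptmap}
[G/T]\colon S_G\xrightarrow{D\epsilon\sm\id}D\spp{G/T}\sm S_G
\simeq G_+\sm_TS_T\\
\simeq\spp{G/T}\sm S_T\xrightarrow{\epsilon\sm\id}S_T.
\end{multline}
The first equivalence is Bauer's relative duality, and the second comes from the
commutativity of $T$. We spell out both below.

The proof in \cite{BC} passes to the centralizer of a subtorus of codimension
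one. It identifies this centralizer using the theory of centers and the
classification of $p$-compact groups of rank one. It then quotes Pittie and Smith
for $\operatorname{SU}(2)$, and treats the Sullivan spheres by comparing
transfers with a stable splitting of $\mathbf CP^\infty$.

We use none of these steps. Instead, we observe that \eqref{ptmap} is equivariant
for the Weyl group, which acts trivially on the source. For a reflection $s$ this
gives $[G/T]=\det(s)[G/T]$, and the theorem follows when $p$ is odd. The argument
for $p=2$ is suggested by the classical fact that a manifold with a free
involution bounds the associated interval bundle (cf.~\cite{CF}). For a
reflection acting on the flag variety of a Lie group, that interval bundle is
stably framed, because $\t$ is the sum of a trivial representation and one sign
representation.

The ideas of working with a single reflection, and of exploiting its eigenvalue
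at odd primes, are already present in the rank-one computation of \cite{BC}. The
norm map is due to Klein \cite{Klein}, and was developed for localized spectra by
Bauer and Rognes \cite{Bauer,Rognes}. The arguments of Section~\ref{norms} are of
a standard kind and are included for completeness. The contribution of this note
is the way they are combined in Section~\ref{bounding}.

\section{Norm maps and reflection spheres}\label{norms}

\subsection{Norm equivalences from finite cell structures}

For a topological group $H$ and a right $H$-spectrum $Y$, the \emph{norm map} is
the natural map
\[
\nu\colon Y\sm_HS_H=Y\sm_H\spp H^{hH}\longrightarrow
\left(Y\sm_H\spp H\right)^{hH}=Y^{hH},
\]
where $\sm_H$ is the derived smash product over $\spp H$. If $H$ is finite, then
$S_H=\S^0$ with the trivial action, and $\nu$ is a map $Y_{hH}\to Y^{hH}$.

\begin{lemma}\label{cells}
Suppose that $\pi_0H$ is a finite $p$-group, that $Y$ is bounded below, and that
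$H_*(Y_{hH};\F_p)$ is finite. Then $Y$ is built from finitely many cells
$\Sigma^n\spp H$, and $\nu$ is an equivalence.
\end{lemma}

\begin{proof}
If $Y\not\simeq*$, let $\pi_nY$ be its lowest nonzero homotopy group. Then
$\pi_nY/p\neq0$ because $Y$ is $p$-complete. The augmentation ideal of
$\F_p[\pi_0H]$ is nilpotent, so the coinvariants
$(\pi_nY/p)_{\pi_0H}=H_n(Y_{hH};\F_p)$ are nonzero too. Choose an element of
$\pi_nY$ with nonzero image there. Passing to the cofiber of the corresponding map
$\Sigma^n\spp H\to Y$ lowers the total dimension of $H_*(Y_{hH};\F_p)$ by one, so
after finitely many steps we reach a contractible spectrum. Finally, $\nu$ is a
transformation of exact functors which is the identity for $Y=\spp H$.
\end{proof}

This also accounts for the duality of \cite[Cor.~24]{Bauer}, with no
connectivity assumption on $G$. For $H=T$ or $H=1$, it is the chain of
$G$-equivalences
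\begin{equation}\label{duality}
G_+\sm_HS_H\xrightarrow{\ \nu\ }\spp G^{hH}
\simeq\left(D\spp{G/H}\sm\spp G\right)^{hG}\simeq D\spp{G/H}\sm S_G.
\end{equation}
Indeed, Lemma~\ref{cells} shows that $\nu$ is an equivalence and, applied to the
trivial group, that $\spp{G/H}$ is a finite spectrum. The middle equivalence is
then coinduction. For the last one, the shear $(z,g)\mapsto(gz,g)$ removes the
right action from the finite factor, which can therefore be taken out of the
homotopy fixed points. These two equivalences are natural in $G/H$. Hence
$D\epsilon\sm\id$ corresponds to the restriction
$\res\colon\spp G^{hG}\to\spp G^{hH}$. Since $\epsilon\colon\spp G\to\S^0$ has a
nonequivariant section, the case $H=1$ shows that
\begin{equation}\label{retract}
\res\colon S_G\to\spp G\quad\text{is a split monomorphism of spectra.}
\end{equation}

\subsection{Reflections on the sphere of a torus}

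The space of pointed maps between two Eilenberg-Mac\,Lane spaces of type
$(L,2)$ is homotopy discrete, and its components are given by the induced maps on
$H_2$. Thus $\GL(L)$ acts on the pointed space $K(L,2)$, on its loop group $T$,
and on $S_T$.

A \emph{reflection} is an element $s\in\GL(L)$ of finite order such that $1-s$
has rank one. Its determinant is a root of unity in $\Z_p$ of the same order as
$s$. For $p=2$ this means that $\det s=-1$ and $s^2=1$. We write $C$ for a group
of order $2$ and $\sigma$ for its real sign representation.

\begin{lemma}\label{sphere}
A reflection $s$ acts on $S_T$ with degree $\det s$. If $p=2$ and
$C=\langle s\rangle$, then $S_T\simeq\Sigma^{r-1}\S^\sigma$ as $C$-spectra.
\end{lemma}

\begin{proof}
The map $\res\colon S_T\to\spp T$ is $\GL(L)$-equivariant. By \eqref{retract},
it induces a surjection, and hence an isomorphism, from
$H^r(T;\Z_p)=\bigwedge^rL^*$ to $H^r(S_T;\Z_p)\cong\Z_p$. This gives the degree.

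For $p=2$, write $s(x)=x-\alpha(x)e_1$, where $e_1,\dots,e_r$ is a basis of $L$
and $\alpha\in L^*$. Then $\alpha(e_1)=2$, so by subtracting multiples of $e_1$ we
may arrange that $\alpha(e_i)\in\{0,1\}$ for $i>1$. Now $s$ preserves the
$\Z$-span $L_\Z$ of the basis, and
$V=L_\Z\otimes\R\cong\R^{r-1}\oplus\sigma$. The inclusion $L_\Z\subset L$ induces a
$C$-equivariant mod-$2$ homology equivalence $V/L_\Z\to T$. Collapsing the
complement of a small invariant ball around $0$, we obtain a $C$-map
\[
S_T\xrightarrow{\res}\spp T\simeq\spp{V/L_\Z}\longrightarrow\S^V.
\]
It is a map of $r$-spheres inducing an isomorphism on $H^r(-;\Z_2)$, and thus an
equivalence.
\end{proof}

\begin{lemma}\label{transfer}
For $Y=\Sigma^n\S^\sigma$, the transfer
$\tr\colon Y_{hC}\xrightarrow{\nu}Y^{hC}\to Y$ is null.
\end{lemma}

\begin{proof}
We may take $n=0$. The homotopy orbits of the cofiber sequence
$\spp C\to\S^0\xrightarrow{a}\S^\sigma$ form a cofiber sequence
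\[
\S^0\longrightarrow\spp{BC}\xrightarrow{a_{hC}}(\S^\sigma)_{hC}.
\]
Its first map is split by $\epsilon$, so $a_{hC}$ has a section. By naturality,
$\tr\circ a_{hC}\simeq a\circ\tr$. This is null because the map
$\S^0\to\S^1$ underlying $a$ is null.
\end{proof}

\section{Bounding $p$-compact flag varieties}\label{bounding}

A group acting on $BT$ over $BG$ acts on the homotopy fiber $G/T$, commuting
with $G$. It also acts on $L=H_2(BT;\Z)$, and hence on $S_T$. The key to
Theorem~\ref{main} is that \eqref{ptmap} respects these actions.

\begin{lemma}\label{equivariance}
Let a group $W$ act on $BT$ over $BG$. Then $[G/T]$ is a composite of maps of
$(G\times W)$-spectra
\[
S_G\xrightarrow{\ \mu\ }\spp{G/T}\sm S_T\xrightarrow{\epsilon\sm\id}S_T,
\]
where $W$ acts trivially on $S_G$ and diagonally on the middle term, and $G$ acts
trivially on $S_T$.
\end{lemma}

\begin{proof}
It is enough to write the construction in terms of the map $f\colon BT\to BG$
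alone, without choosing a base point in $BT$. Let $\Omega(x,y)$ denote the space
of paths from $x$ to $y$. As local systems in $b\in BG$ and $a\in BT$, the two
dualizing spectra are
\[
S_G(b)=\holim_{y\in BG}\spp{\Omega(y,b)},\qquad
S_T(a)=\holim_{x\in BT}\spp{\Omega(x,a)}.
\]
The $G$-space $G/T$ is the family of homotopy fibers
$F_b=\{(a,\gamma)\mid a\in BT,\ \gamma\in\Omega(fa,b)\}$. By \eqref{duality}, the
map $S_G\to G_+\sm_TS_T$ in \eqref{ptmap} is $\nu^{-1}\circ\res$, that is,
\[
S_G(b)\xrightarrow{\res}\holim_{x\in BT}\spp{\Omega(fx,b)}
\xleftarrow[\simeq]{\ \nu\ }\hocolim_{(a,\gamma)\in F_b}S_T(a).
\]
Here $\res$ restricts along $f$, while $\nu$ applies $f$ to a path and then appends
$\gamma$.

For each $a$, the space of pointed maps $(BT,a)\to K(L,2)$ inducing the identity
on $H_2=L$ is contractible. This gives an equivalence $S_T(a)\simeq S_T$ which is
natural in the pair $(BT,a)$, where the right hand side depends only on $L$. It is
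the trivialization given by the commutativity of $T$, since translations of the
abelian group $BT$ induce the identity on $H_2$. It identifies the homotopy colimit
above with $\spp{F_b}\sm S_T$.

Every step, and also $\epsilon\sm\id$, is functorial in $b$ and in equivalences of
$BT$ over $BG$. We thus have a diagram of local systems on $BG\times BW$. The
action of $W$ on $S_G(b)$ is trivial because this term does not involve $BT$.
\end{proof}

We apply this to the Weyl group of $G_0$, about which we need three basic results
of Dwyer and Wilkerson \cite[\S9]{DW}.
\begin{itemize}
\item[(W1)] The space of self-equivalences of $BT$ over $BG_0$ is equivalent to a
finite discrete group $W$. Thus $W$ acts on $BT$ over $BG_0$, and so over $BG$.
\item[(W2)] The group $W$ acts faithfully on $L$, it is generated by reflections,
and $H^*(BG_0;\Z_p)\otimes\Q\cong(H^*(BT;\Z_p)\otimes\Q)^W$.
\item[(W3)] The $p$-normalizer of $T$ maps to $G_0$ by a monomorphism. In other
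words, if $P$ is a Sylow $p$-subgroup of $W$, then the homotopy fiber
$(G_0/T)_{hP}$ of $(BT)_{hP}\to BG_0$ is $p$-finite.
\end{itemize}

The hypothesis $d>r$ implies that $W\neq1$. Otherwise
$H^*(BG_0;\Z_p)\otimes\Q$ would be polynomial on $r$ classes of degree $2$, so
$H^*(G_0;\Z_p)\otimes\Q$ would be exterior on $r$ classes of degree $1$. But the
latter is nonzero in degree $d$, by \eqref{retract} for $G_0$.

\begin{proof}[Proof of Thm.~\ref{main}]
Since $W\neq1$, it contains a reflection $s$.

Suppose that $p$ is odd. By Lemmas~\ref{equivariance} and~\ref{sphere},
\[
[G/T]=s\circ[G/T]=\det(s)\,[G/T]
\]
in the $\Z_p$-module of homotopy classes of $G$-maps $S_G\to S_T$. The roots of
unity in $\Z_p$ are distinct modulo $p$, so $1-\det s$ is a unit. Hence $[G/T]=0$.

Suppose now that $p=2$. Put $C=\langle s\rangle$ and $M=\spp{G/T}\sm S_T$, and
choose a Sylow $2$-subgroup $P$ of $W$ containing $C$. The $P$-module $\F_2[P/C]$
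has a finite filtration with trivial quotients, so
\[
H_*((G_0/T)_{hC};\F_2)=H_*((G_0/T)_{hP};\F_2[P/C])
\]
is finite by (W3). As a $C$-space, $G/T$ is a finite disjoint union of copies of
$G_0/T$, so $(G/T)_{hC}$ is $2$-finite as well. By the Thom isomorphism,
$H_*(M_{hC};\F_2)$ is finite, and Lemma~\ref{cells} shows that the norm map of
$M$ is an equivalence.

Since $C$ acts trivially on $S_G$, the map $\mu$ of Lemma~\ref{equivariance}
lifts to $M^{hC}$. We obtain a commutative diagram of $G$-spectra
\[
\xymatrix{
& M_{hC}\ar[r]\ar[d]^{\nu}_{\simeq} & (S_T)_{hC}\ar[d]^{\nu}\ar[dr]^{\tr}\\
S_G\ar[r] & M^{hC}\ar[r] & (S_T)^{hC}\ar[r] & S_T
}
\]
whose bottom row is $[G/T]$. Thus $[G/T]$ factors $G$-equivariantly through $\tr$.
By Lemmas~\ref{sphere} and~\ref{transfer}, $\tr$ is null as a map of spectra. It
enters the diagram equipped with the trivial $G$-action, so it is null as a map of
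$G$-spectra.
\end{proof}

\subsection*{Conclusion and questions}

The dimension hypothesis was used only to produce a reflection. The same proof
therefore applies to $G=\operatorname{O}(2)$, where $\dim G=\dim T$ and the
reflection comes from $\pi_0G$.

Although the proof does not need it, we note that the theorem is insensitive to the
choice of trivialization of the $T$-action on $S_T$. Two choices differ by a unit
of the ring $[\spp{BT},\S^0]$. By the Segal conjecture for finite $p$-groups
\cite{Carlsson}, this ring is the inverse limit of the $p$-completed Burnside rings
of the groups $A_n=(\Z/p^n)^r$. For $m\leq n$, an $A_n$-orbit restricts either to a
trivial $A_m$-set or to $p^{n-m}$ times an $A_m$-set. The limit is therefore
$\Z_p$, and a different choice only multiplies $[G/T]$ by a $p$-adic unit.

We have not revisited the application to adjoint spaces in \cite[\S4]{BC}, which
involves a whole generating set of reflections. This suggests a question.
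\begin{itemize}
\item Each reflection provides a null-homotopy of $[G/T]$, so each pair of
reflections provides a $G$-map $\Sigma S_G\to S_T$. Is this map always null?
\end{itemize}

\end{document}
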